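\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newcommand{\ecm}{\ensuremath{\mathsf{2ECM}}}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ex}{\mathbb E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A $4/3$-Approximation Algorithm for the Minimum $2$-Edge Connected Multisubgraph Problem Beyond the Half-Integral Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \ecm{} problem asks for a cheapest $2$-edge connected spanning multisubgraph of a weighted graph. Its optimum is conjectured to be at most $\frac43c^Tx$, and even at most $\frac65c^Tx$, for every solution $x$ of the subtour LP. Carr and Ravi (1998) proved the first bound for half-integral $x$, and Boyd et al.\ (2020) made it algorithmic.

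We give a deterministic polynomial-time algorithm that rounds an arbitrary $x$. It loses a factor $\frac43$ on all edges except those of non-half-integral degree cuts, where it loses at most a factor $2$. In particular, the $\frac43$ bound holds for all cycle cut points, with no restriction on their values. These include every extreme point with $2n-3$ support edges, the maximum possible, and among those are points with exponentially large denominators. The main tool is a covering theorem: in every $3$-edge connected graph with two edge-disjoint spanning trees, the all-$\frac23$ vector is a convex combination of $2$-edge connected spanning subgraphs. For half-integral cycle cut points we prove the bound $\frac65$, which is tight.
\end{abstract}

\section{Introduction}

An instance of the $2$-edge connected multisubgraph problem (\ecm) is a connected graph on a set $V$ of $n\ge3$ vertices with edge costs $c\ge0$. We must buy copies of edges, as cheaply as possible, so that every cut contains at least two of them. By passing to shortest-path distances, we may take the graph to be complete and $c$ to be a metric.

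Write $\delta(S)$ for the set of edges leaving $S$, and $x(A,B)$ for the total $x$-value of the edges between disjoint sets $A$ and $B$. For metric costs, the cut relaxation of \ecm{} has the same value \cite{GB} as the subtour relaxation of the Traveling Salesman Problem (TSP):
\begin{equation}\tag{Subtour-LP}
\min\ c^Tx\quad\text{s.t.}\quad x(\delta(v))=2\ \ (v\in V),\quad x(\delta(S))\ge2\ \ (\emptyset\ne S\subsetneq V),\quad x\ge0 .
\end{equation}
We call a feasible solution a \emph{subtour point}.

The four-thirds conjecture for TSP implies that the integrality gap for \ecm{} is at most $\frac43$. Alexander, Boyd and Elliott-Magwood \cite{ABE} conjecture that this gap equals $\frac65$. Carr and Ravi \cite{CR} proved the bound $\frac43$ for half-integral points. Boyd, Cheriyan, Cummings, Grout, Ibrahimpur, Szigeti and Wang \cite{B+} simplified that proof and derived an algorithm from it. Both arguments work in the $4$-regular graph $2x$, which exists only when $x$ is half-integral.

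\subsection{Our Work}

Fix a root $r\in V$. A \emph{hierarchy} is a laminar family $\LL$ of nonempty subsets of $V-r$ that contains $V-r$ and all its singletons. The \emph{children} of $S\in\LL$ are the maximal members properly contained in $S$. We write $E_S$ for the set of edges joining different children of $S$. A hierarchy is \emph{binary} if each non-singleton member has two children.

A set $S$ is \emph{tight} for a subtour point $x$ if $x(\delta(S))=2$. Tight sets are shores of minimum cuts, so a maximal hierarchy of tight sets can be computed in polynomial time. Its members with three or more children correspond to the \emph{degree cuts} of \cite{KKO20,JKW}.

For $S\in\LL$, let $G_S$ be the multigraph on the children of $S$ with $\lfloor2x(C,C')\rfloor$ edges between $C$ and $C'$. Call $S$ \emph{hard} if it has at least three children and $G_S$ is not $3$-edge connected.

\begin{theorem}\label{thm:main}
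Given any subtour point $x$ and a hierarchy of tight sets, we can find in deterministic polynomial time a $2$-edge connected spanning multisubgraph of cost at most
\[
\frac43\,c^Tx+\frac23\sum_{S\text{ hard}}\ \sum_{e\in E_S}c_ex_e .
\]
If no set is hard, then $\frac43x$ is a convex combination of $2$-edge connected spanning multisubgraphs.
\end{theorem}

Call $x$ a \emph{cycle cut point} if it has a binary hierarchy of tight sets. This covers the cycle cut instances of Jin, Klein and Williamson \cite{JKW}, in which every non-singleton tight set splits into two tight sets. They proved the $\frac43$ bound for TSP on half-integral cycle cut instances and asked whether half-integrality can be dropped. For \ecm{} it can.

\begin{corollary}\label{cor:classes}
We can find a solution of cost at most $\frac43c^Tx$ in polynomial time in each of these cases:
\begin{enumerate}[(i)]
\item $x$ is a cycle cut point;
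\item $x$ is an extreme point with $2n-3$ support edges;
\item we are given a maximal hierarchy of tight sets in which $x(C,C')$ is half-integral for all siblings $C,C'$.
\end{enumerate}
\end{corollary}

Case (ii) includes Pritchard's extreme points \cite{Pri}, whose denominators are Fibonacci numbers. Case (iii) includes all half-integral points, but it restricts only the sums $x(C,C')$ and not the individual edges. Case (i) is stable under perturbation: the factor stays below $\frac32$ whenever some binary hierarchy, tight or not, has $|x(A,B)-1|<\frac19$ for all siblings $A,B$ (Theorem~\ref{thm:robust}).

We cannot hope to write $2x$ as a convex combination of $4$-regular $4$-edge connected graphs, because not all extreme points are half-integral. We therefore enlarge the class of target graphs. Call a loopless multigraph \emph{rich} if it is $3$-edge connected and has two edge-disjoint spanning trees.

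\begin{theorem}\label{thm:rich}
If $G=(V,E)$ is rich, then $\frac23\chi^E$ is a convex combination of $2$-edge connected spanning subgraphs of $G$. For any $c:E\to\mathbb R$, we can find such a subgraph of cost at most $\frac23c(E)$ in polynomial time.
\end{theorem}

A $4$-regular $4$-edge connected graph minus an edge is rich, so this extends the covering theorem of \cite{CR,B+}. The constant is optimal for every graph with a $3$-edge cut. The hypothesis on trees cannot be dropped, since the Petersen graph needs $11$ of its $15$ edges. We prove Theorem~\ref{thm:rich} in Section~\ref{sec:rich}.

In Section~\ref{sec:alg} we round $2x$ to a rich graph. The idea is to treat the two copies of an edge as opposite arcs, each serving only its head. At a tight set with two children, $3$-edge connectivity then follows from constraints that fit into one polymatroid intersection.

In Section~\ref{sec:65} we prove the $\frac65$ conjecture for the class studied in \cite{JKW}.

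\begin{theorem}\label{thm:65}
If $x$ is a half-integral cycle cut point, then $\frac65x$ is a convex combination of $2$-edge connected spanning multisubgraphs. For every $\alpha<\frac65$ there is such a point $x$ for which $\alpha x$ dominates no such combination.
\end{theorem}

We do not settle either conjecture in general. Theorem~\ref{thm:main} beats the factor $\frac32$ only when the hard sets carry less than a quarter of the LP cost, so it does not improve the worst-case bound over all instances. Our solutions need not be Eulerian, so they give no bound for TSP.

\subsection{Related Work}

The integrality gap for \ecm{} is at least $\frac65$ \cite{ABE} and at most $\frac32$ \cite{Wol,SW}. The analysis of the maximum entropy algorithm for TSP lowers the upper bound by about $10^{-34}$ \cite{KKO22,GKL}. That algorithm has ratio $\frac{10}7$ on half-integral cycle cut instances \cite{JKW2}. Boyd and Legault \cite{BL} proved the $\frac65$ bound for half-triangle points.

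For $3$-edge connected cubic graphs, Legault \cite{Leg} showed that the all-$\frac79$ vector is a convex combination of $2$-edge connected spanning subgraphs. Haddadan and Newman \cite{HN} obtained $\frac78$ in polynomial time. Fu, Klein and Koh \cite{FKK} round fractional $3$-edge connectivity to a $2$-edge connected subgraph at no extra cost, the first nontrivial case of a conjectured rounding from $k$ to $k-1$. When no set is hard, Lemma~\ref{lem:round} gives a rounding from $4$ to $3$, although it may repeat edges.

\section{An Extension of a Result of Carr and Ravi}\label{sec:rich}

We use two classical facts; see \cite{Sch}.
\begin{enumerate}[(F1)]
\item (Tutte, Nash-Williams.) A graph has two edge-disjoint spanning trees if and only if every partition into $p$ parts is crossed by at least $2(p-1)$ edges. It is a union of two forests if and only if every nonempty vertex set $X$ spans at most $2|X|-2$ edges.
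\item (Edmonds.) In a bridgeless cubic graph, the all-$\frac13$ vector is a convex combination of perfect matchings.
\end{enumerate}

\subsection{Splits and contraction}

Our induction contracts subgraphs, and it must remember how the solution is to pass through each contracted vertex.

\begin{definition}
A \emph{split} at a vertex $w$ is a partition of $\delta(w)$ into two nonempty sides, which we also regard as colours. It is \emph{linked} in a subgraph $H$ if some cycle of $H$ uses one edge from each side. (Two parallel edges form a cycle.) Two splits at $w$ are \emph{compatible} if a side of one is contained in a side of the other.
\end{definition}

Let $G[X]$ be connected. Let $G/X$ be obtained by deleting the edges inside $X$ and identifying the vertices of $X$. If $G$ is rich, then so is $G/X$.

Let $\varphi$ be a split at $w\in X$ that is linked in $G$ but not in $G[X]$. Each component of $G[X]-w$ is then joined to $w$ by edges of a single colour, and we give the component that colour. Define a colouring $\varphi'$ of $\delta(X)$ as follows. An edge at $w$ keeps its colour. Any other edge takes the colour of the component containing its end in $X$.

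\begin{lemma}\label{lem:contract}
\begin{enumerate}[(i)]
\item $\varphi'$ is a split at the contracted vertex, and it is linked in $G/X$.
\item If $H$ is a spanning subgraph, $H[X]$ is connected, and $\varphi'$ is linked in $H/X$, then $\varphi$ is linked in $H$.
\item Let $\psi$ be another such split, at $w'\in X$. If $w'\neq w$, or if $\varphi$ and $\psi$ are compatible, then $\varphi'$ and $\psi'$ are compatible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Follow a cycle that links $\varphi$, starting at $w$. It leaves $w$ in one colour and returns in the other. Moving inside $G[X]-w$ does not change the colour. So some excursion outside $X$ has first and last edges of different colours, and this excursion is a cycle of $G/X$.

(ii) Take an excursion in $H$ that links $\varphi'$, and join its two ends to $w$ by paths in $H[X]$. Apart from $w$, each path stays in a component of its own colour. The result is therefore a cycle, and it links $\varphi$.

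(iii) Two splits are compatible exactly when one of the four pairs of colours is missing. If $w=w'$, every edge of $\delta(X)$ inherits its pair of colours from an edge of $\delta(w)$, so a missing pair stays missing.

If $w\ne w'$, let $N$ be the component of $G[X]-w$ that contains $w'$. Consider the side of $\varphi'$ whose colour differs from that of $N$. Its edges meet $X$ in $X\setminus N$. This set induces a connected graph that avoids $w'$, so all these edges have the same colour in $\psi'$.
\end{proof}

\subsection{The induction}

\begin{lemma}\label{lem:marks}
Let $G$ be rich. Let $\Phi$ be a family of splits, all linked in $G$, such that any two at the same vertex are compatible. Then there is a random $2$-edge connected spanning subgraph $H$, together with a random set of \emph{marked} splits, such that:
\begin{enumerate}[(i)]
\item each edge is in $H$ with probability $\frac23$;
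\item each split in $\Phi$ is marked with probability $\frac23$;
\item every marked split is linked in $H$.
\end{enumerate}
\end{lemma}

Case 3 of the proof is the lifting and averaging step of \cite{CR,B+}. Case 4 uses a random perfect matching of a cubic expansion, an idea due to M\"omke and Svensson \cite{MS}.

\begin{proof}
We use induction on the number of edges. Here $n$ denotes $|V(G)|$, and the case $n=1$ is trivial.

A split with a side $\{e\}$ is linked in a $2$-edge connected $H$ exactly when $e\in H$, and we mark it exactly then. So we may assume that every side has at least two edges. In particular, $\Phi$ has no splits at vertices of degree $3$. If $G$ consists of three parallel edges, take two of them at random. Otherwise use the first case that applies.

\medskip\noindent\emph{Case 1: $G-e$ is rich for some edge $e$.}
Apply induction to $G-e$, with the restrictions of those splits that are still linked. Then add $e$ independently with probability $\frac23$, and mark all the remaining splits exactly when $e$ is added.

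Consider a remaining split, at $w$. Each component of $G-e-w$ is joined to $w$ in $G-e$ by edges of one colour. Since the split is linked in $G$, either $e$ joins two components of different colours, or $e$ joins $w$ to a component whose colour differs from that of $e$. The subgraph given by induction contains a path to $w$ from each end of $e$. These paths and $e$ form a cycle that links the split.

\medskip\noindent\emph{Case 2: $G[X]$ has two edge-disjoint spanning trees for some $X$ with $2\le|X|<n$.}
Choose $X$ minimal. If $G[X]$ has a $2$-edge cut, each tree crosses it once, so both shores have two edge-disjoint spanning trees. Hence $G[X]$ either is rich or consists of exactly two parallel edges.

Give $G/X$ the splits at vertices outside $X$. Also give it the split $\varphi'$ for each $\varphi\in\Phi$ at a vertex of $X$ that is not linked in $G[X]$. By Lemma~\ref{lem:contract}, this family satisfies the hypothesis. We will always make $H[X]$ connected, so these splits can pass their marks back to $G$.

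If $G[X]$ is rich, apply induction to $G/X$, and also to $G[X]$ with the splits linked there. Take the union of the two subgraphs.

Now suppose that $X=\{u,v\}$ spans two edges $f_1,f_2$. Add to the family of $G/X$ the split $\sigma$ that separates the edges at $u$ from the edges at $v$. It is linked because $G-f_1-f_2$ is connected. It is compatible with each $\varphi'$, because $\varphi'$ is constant on one side of $\sigma$. Apply induction to $G/X$, and complete the subgraph as follows.
\begin{itemize}
\item If $\sigma$ is unmarked, add both $f_1$ and $f_2$. Mark every split at $u$ or $v$ that separates them.
\item If $\sigma$ is marked, the edges chosen so far contain a $u$--$v$ path $P$. Fix $P$, and then add one edge $f_i$ uniformly at random. Mark a split that separates $f_1$ from $f_2$ if the cycle $P+f_i$ links it. This happens for exactly one value of $i$.
\end{itemize}
In both events $H$ is $2$-edge connected. Each $f_i$, and each of these marks, has probability $\frac13+\frac23\cdot\frac12=\frac23$.

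\medskip
Suppose that neither case applies, so $n\ge3$. We claim that
\begin{equation}\label{eq:sparse}
|E(G[X])|\le2|X|-3\qquad\text{whenever }2\le|X|<n .
\end{equation}
Otherwise, by (F1), any $2|X|-2$ edges inside a minimal violating set $X$ form two spanning trees of $X$, and Case 2 applies.

Thus $G$ is simple. Since $|E|\ge2n-2$, every cut with at least two vertices on each shore has at least four edges. If all degrees were at least $4$, then $G$ would be $4$-edge connected, and Case 1 would apply by (F1). So there is a vertex of degree $3$. Applying \eqref{eq:sparse} to its complement gives $|E|=2n-2$.

\medskip\noindent\emph{Case 3: some vertex $v$ of degree $3$ has neighbours $a,b,b'$, where $b$ and $b'$ have degree at least $4$.}
Let $G_b=G-v+ab$. It has $2(n-1)-2$ edges, and by \eqref{eq:sparse} and (F1) it is a union of two spanning trees.

To check $3$-edge connectivity, take a cut of $G_b$ and let $Y$ be its shore containing at most one of $a,b,b'$. If $b'\notin Y$, the cut has size $|\delta_G(Y)|\ge3$. If $b'\in Y$, it has size $|\delta_G(Y)|-1$, and $|\delta_G(Y)|\ge4$. So $G_b$ is rich.

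The graph $G-v$ has $2n-5$ edges. If it were disconnected or had a cut vertex, \eqref{eq:sparse} would allow at most $2n-6$. Hence $G_b$ is $2$-connected, and all its splits are linked.

Transfer $\Phi$ to $G_b$, letting the new edge $ab$ replace $va$ at $a$ and $vb$ at $b$, and dropping $vb'$. No side becomes empty. Apply induction. If the subgraph contains the new edge, replace it by $va$ and $vb$. Otherwise add $vb$ and $vb'$. Both operations preserve $2$-edge connectivity and keep the marked splits linked.

The edges $va,vb,vb'$ now have probabilities $\frac23,1,\frac13$. Exchange the roles of $b$ and $b'$ with probability $\frac12$. Then all three probabilities equal $\frac23$.

\medskip\noindent\emph{Case 4: every vertex of degree $3$ has at least two neighbours of degree $3$.}
There is then an induced cycle $Z$ of vertices of degree $3$. Exactly $2|Z|$ edges meet $Z$, so the nonempty set $V\setminus Z$ spans $2|V\setminus Z|-2$ edges. By \eqref{eq:sparse} it is a single vertex $h$. Thus $G$ is a wheel with hub $h$, and all splits in $\Phi$ are at $h$.

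Pairwise compatible splits form a cross-free family, which can be represented by a tree. So we can replace $h$ by a tree $T$ and attach the spokes to $T$ in such a way that all degrees are $3$ and each split is induced by an edge of $T$. The new graph is cubic and bridgeless. Sample a perfect matching $M$ by (F2). Let $H$ consist of the rim edges and spokes outside $M$, and mark a split when its edge of $T$ is outside $M$. All probabilities are $\frac23$.

The complement of $M$ is a $2$-factor. It does not contain the whole rim, since its other cycles would then lie in $T$. So $H$ consists of rim paths that cover $Z$, each joined to $h$ at both ends. Hence $H$ is $2$-edge connected.

If an edge $f$ of $T$ lies in the $2$-factor, its cycle must pass between the two components of $T-f$ a second time. It does so along a rim path whose two spokes lie on different sides of the split induced by $f$. That split is therefore linked.
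\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rich}]
Lemma~\ref{lem:marks} with $\Phi=\emptyset$ gives the convex combination.

For the algorithm we pass real costs down the recursion, as in \cite{B+}, but now on marks as well as edges. Let $\xi$ be the indicator vector of chosen edges and marked splits. Given an affine function $\ell$, we find an outcome with $\ell(\xi)\le\ell(\frac23\mathbf1)$.

In Cases 1 and 2, and in each of the two options of Case 3, the conditional expectation of $\xi$ is an explicit affine function of the vectors returned by the recursive calls. So $\ell$ induces affine objectives for those calls. In Case 3, we choose the option whose objective is smaller at $\frac23\mathbf1$ and recurse only on that option. When the recursion returns, we take the best outcome of the remaining random choice. The base case has three outcomes, and Case 4 is a minimum-cost perfect matching problem.

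The cases can be recognized by minimum cut and matroid union computations. Each call either recurses once on fewer edges or divides its edges between two calls, and it creates at most one new split. So the running time is polynomial.
\end{proof}

\section{Our Algorithm and the Proof of Theorem~\ref{thm:main}}\label{sec:alg}

We need the following standard facts; see \cite{Sch}.
\begin{enumerate}[(F1)]\setcounter{enumi}{2}
\item The base polytopes of integer polymatroids include the simplices $\{y\ge0:\sum_iy_i=k\}$ for positive integers $k$, and twice any spanning tree polytope. This class is closed under products, under imposing feasible integer lower bounds, and under replacing a coordinate by a sum of nonnegative coordinates.
\item (Edmonds.) The intersection of two such polytopes has integral vertices. Given the two rank functions, a cheapest vertex can be found in polynomial time.
\end{enumerate}

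Let $\LL$ be a hierarchy of tight sets and let $S\in\LL$ be a non-singleton. Write $x^S$ for the vector of values $x(C,C')$ on pairs of children of $S$. If $U$ is a union of $j$ children, the total value between these children is $j-\frac12x(\delta(U))\le j-1$, with equality for $U=S$. Hence $x^S$ lies in the spanning tree polytope $P_S$ of the complete graph on the children. In particular, if $S$ has two children $A,B$, then $x(A,B)=1$.

\begin{lemma}\label{lem:round}
The vector $2x$ is a convex combination of multigraphs $K$ with the following property: $K$ becomes rich when we add, for each hard set $S$, any subset of $E_S$ that forms a spanning tree on the children of $S$. Such a $K$ with $c(K)\le2c^Tx$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Replace every edge $e$ by two opposite arcs of cost $c_e$. Let $B_1$ be the set of nonnegative arc vectors in which every vertex has in-degree $2$. Let $B_2$ be the set of nonnegative arc vectors that satisfy the following conditions.
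\begin{enumerate}[(a)]
\item The arcs leaving $r$ have total value $2$, and so do the arcs entering $r$.
\item If $S$ has two children $A,B$, then the arcs from $A$ to $B$ have total value $1$, and so do the arcs from $B$ to $A$.
\item If $S$ has at least three children, let $z(C,C')$ be the total value of the arcs between $C$ and $C'$, in both directions. Then $z\in2P_S$ and $z\ge\lfloor2x^S\rfloor$.
\end{enumerate}
These conditions concern disjoint groups of arcs that together contain all arcs. By (F3), $B_1$ and $B_2$ are base polytopes. The vector that gives both arcs of each edge $e$ the value $x_e$ lies in $B_1\cap B_2$. By (F4), it suffices to prove the stated property for the undirected multigraph $K$ underlying an integral point $D$ of $B_1\cap B_2$.

By (b), (c) and (F1), the edges of $K$ in $E_S$ form two spanning trees on the children of $S$. By induction, $K[S]$ is a union of two edge-disjoint spanning trees of $S$ for every $S\in\LL$. Together with (a), this gives two edge-disjoint spanning trees of $K$.

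It also shows that every nonempty $X\subseteq V-r$ spans at most $2|X|-2$ arcs, with equality for $X\in\LL$. All in-degrees are $2$. So at least two arcs of $D$ enter each such $X$, and exactly two enter each member of $\LL$.

Let $S$ have two children $A,B$. By (b), one of the two arcs entering $S$ enters $A$ and the other enters $B$. By Menger's theorem, $D$ has two arc-disjoint paths from $r$ to $S$. Stop each path when it first reaches $S$. Then one ends in $A$ and the other in $B$. Therefore
\begin{equation}\label{eq:outside}
K\text{ contains an $A$--$B$ path with no edge inside }S .
\end{equation}

Now add the trees for the hard sets, and consider a cut $\delta(X)$ with $\emptyset\ne X\subseteq V-r$. If $X=V-r$, the cut has four edges. Otherwise, let $S$ be a minimal member of $\LL$ that meets both $X$ and its complement. Then $X\cap S$ is a union of some, but not all, children of $S$.
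\begin{itemize}
\item If $S$ has two children, the cut contains the two edges between them and an edge of the path \eqref{eq:outside}.
\item If $S$ is hard, each of the three spanning trees on its children crosses the cut.
\item Otherwise, by (c), the edges of $K$ in $E_S$ contain a copy of the $3$-edge connected graph $G_S$.
\end{itemize}
In every case the cut has at least three edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $K$ by Lemma~\ref{lem:round}. For each hard set $S$, add a cheapest spanning tree on its children. This tree costs at most $\sum_{e\in E_S}c_ex_e$, because $x^S\in P_S$. Apply Theorem~\ref{thm:rich} to the resulting rich graph, which multiplies the total cost by at most $\frac23$.

If no set is hard, composing the convex combinations of Lemma~\ref{lem:round} and Theorem~\ref{thm:rich} gives $\frac23\cdot2x=\frac43x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
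(i) A binary hierarchy has no hard sets. By the cactus representation of minimum cuts \cite{DKL}, all maximal hierarchies of tight sets have the same size: each consists of the uncrossed cuts and a triangulation of every cactus cycle. A hierarchy is binary exactly when it has $2n-3$ members. So for a cycle cut point, any maximal hierarchy of tight sets will do.

(ii) By uncrossing, an extreme point with $m$ support edges has a laminar family of $m$ tight subsets of $V-r$ \cite{BP}. A laminar family on $n-1$ elements has at most $2n-3$ members, with equality only for a binary hierarchy. So (i) applies.

(iii) Let $S$ have at least three children, and partition it into nonempty unions of children $U$ and $U'$. We may assume that $U$ contains $j\ge2$ children. By maximality, $U$ is not tight. The value $x(\delta(U))$ equals $2j$ minus twice a half-integer, so $x(\delta(U))\ge3$. Thus the number of edges of $G_S$ between $U$ and $U'$ is
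\[
2x(U,U')=x(\delta(U))+x(\delta(U'))-2\ge3 .
\]
Hence $S$ is not hard.
\end{proof}

When $x$ is optimal and no set is hard, Lemma~\ref{lem:round} is also a $\frac43$-approximation for the $3$-edge connected multisubgraph problem, whose LP value is $\frac32c^Tx$. This ratio to the LP is best possible: a unit-cost cycle has LP value $\frac32n$ and needs $2n-1$ edges.

For binary hierarchies, the sets need not be tight.

\begin{theorem}\label{thm:robust}
Let $x$ be a subtour point and let $0\le\varepsilon<1$. Given a binary hierarchy with $|x(A,B)-1|\le\varepsilon$ for all siblings $A,B$, we can find in polynomial time a $2$-edge connected spanning multisubgraph of cost at most $\frac4{3(1-\varepsilon)}c^Tx$.
\end{theorem}

\begin{proof}
Bidirect the edges as before. We require at least two arcs leaving $r$ and at least two arcs entering $r$. For every $A\in\LL$ with parent $S$ and sibling $B$, we require at least one arc from $B$ to $A$ and at least one arc from $V\setminus S$ to $A$. Since $x(A,V\setminus S)\ge2-(1+\varepsilon)$, the arc values $x_e/(1-\varepsilon)$ satisfy these constraints.

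The constraint matrix is totally unimodular. To see this, direct the tree of $\LL$ from parents to children, and attach to each $X\in\LL$ a new node $s_X$ with an arc $s_X\to X$. Represent an arc $u\to v$ with $v\neq r$ by the directed path from $s_X$ to $\{v\}$, where $X$ is the largest member containing $v$ but not $u$. Apart from the constraint on arcs entering $r$, which has its own variables, each constraint counts the paths through one tree arc. So we have a network matrix \cite{Sch}. We can thus find an integral solution $K$ of cost at most $2c^Tx/(1-\varepsilon)$.

As before, $K$ and every $K[S]$ have two edge-disjoint spanning trees. Moreover, $K-S$ is connected for every $S\in\LL$. This is clear for $S=V-r$. It passes from $S$ to a child $A$, because the sibling $B$ is connected and has an edge to $V\setminus S$. Both children have edges to $V\setminus S$, so \eqref{eq:outside} holds, and $K$ is rich by the same cut argument. Apply Theorem~\ref{thm:rich}.
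\end{proof}

\section{\ecm{} for Half-Integral Cycle Cut Points}\label{sec:65}

We now prove Theorem~\ref{thm:65}. As in \cite{JKW}, we descend the hierarchy and control the distribution of the chosen edges on each cut. Our invariant and our rules are different, since we need not preserve parity.

Let $G$ be the $4$-regular multigraph $2x$, and let $\LL$ be a binary hierarchy of tight sets. The children of a non-singleton $S\in\LL$ divide the four edges of $\delta(S)$ into two pairs, which we call the \emph{sides} of $S$.

We maintain a partition of $V-r$ into members of $\LL$, each contracted to a node, and a random $2$-edge connected spanning subgraph $H$ of the contracted graph. A non-singleton node $S$ is \emph{bad} if $H\cap\delta(S)$ is exactly one side of $S$. The invariant has three parts.
\begin{enumerate}[({I}1)]
\item Every edge of the contracted graph is in $H$ with probability $\frac35$.
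\item Every non-singleton node is bad with probability at most $\frac15$.
\item If $H$ contains all four edges at a non-singleton node $S$, then $H-S$ has two components, and each meets one edge from each side of $S$.
\end{enumerate}

\begin{lemma}\label{lem:expand}
Any non-singleton node $S$ can be replaced by smaller members of $\LL$ so that the invariant is preserved.
\end{lemma}

\begin{proof}
\emph{The chain.} Place the two children of $S$ in a row. Each has a left pair and a right pair of edges. While some member of the row has these two pairs as its sides, replace it by its two children. We end with a chain $C_1,\dots,C_k$, where $k\ge2$ and consecutive members are joined by a \emph{bundle} of two edges. The sides of $S$ are the left pair of $C_1$ and the right pair of $C_k$. Each side of a non-singleton $C_i$ has one left edge and one right edge.

Working from left to right, label the two edges of each pair $+$ and $-$ so that each side of each non-singleton $C_i$ has two different signs. Then $C_i$ can be bad only if $H$ has exactly one left edge and exactly one right edge at $C_i$, and their signs differ.

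\medskip\noindent\emph{The boundary of $S$.} The set $H\cap\delta(S)$ has one of five types:
\begin{itemize}
\item \emph{bad}, with probability $f\le\frac15$;
\item \emph{full} (all four edges), with probability $q$;
\item a \emph{triple}, with probability $d$; its sign is that of the edge that is alone on its side;
\item \emph{parallel} (one edge from each side, with equal signs), with probability $b=p_{++}+p_{--}$;
\item \emph{crossed} (one edge from each side, with different signs), with probability $a=p_{+-}+p_{-+}$.
\end{itemize}
By (I1), $d+2q=\frac25$. Hence $q\le\frac15$ and $a+b=\frac35+q-f$.

Put $u=p_{++}-p_{--}$ and $w=p_{+-}-p_{-+}$. Let $\lambda$ and $\rho$ be the signed sums of the probabilities of the triples whose lone edge is on the left and on the right, respectively. The two edges of a side are equally likely, so $u+w+\lambda=0$ and $u-w+\rho=0$. Since $|\lambda|+|\rho|\le d\le\frac25$, we get
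\begin{equation}\label{eq:uw}
\lambda+\rho=-2u,\qquad |u|\le\tfrac15,\qquad |u|+|w|\le\tfrac25 .
\end{equation}

\medskip\noindent\emph{Auxiliary events.} If $k=2$, set $m=1$ and $s=\frac15-f+q$. If $k\ge3$, set $m=2$ and $s=\frac15-f$. Let
\[
t=\max\{0,\ a+|u|-s-\tfrac25\}.
\]
Since $|u|\le b$, we have $t=0$ when $k=2$, and $t\le q$ when $k\ge3$. By \eqref{eq:uw}, also $t\le a-|w|=2\min\{p_{+-},p_{-+}\}$. So, using fresh randomness, we can choose an event $M$ consisting of probability $t/2$ from each of the two crossed patterns.

Next choose disjoint events $N_1,\dots,N_m$ outside $M$, each of probability $s$. Each consists of probability $s_1=\min\{s,(a-t)/m\}$ from the crossed patterns, together with a fraction $\theta$ of each parallel pattern, where $\theta b=s-s_1$. (Take $\theta=0$ if $s_1=s$.) These events exist because $ms\le a+b-t$.

\medskip\noindent\emph{The rules.} To \emph{follow} a sign means to take the edge with that sign in every bundle.
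\begin{itemize}
\item If $S$ is bad, take both edges of every bundle.
\item If $S$ is full, take nothing when $k=2$, and follow a uniformly random sign when $k\ge3$.
\item In $M$, use the sign of the left boundary edge in the first bundle, and the sign of the right boundary edge in all other bundles.
\item For a crossed pattern outside $M$, follow a uniformly random sign. For a parallel pattern, follow its sign. In $N_j$, also take the second edge of the $i$th bundle for all $i\equiv j\pmod m$.
\item For a triple, follow its sign, except in an event $R$, where we follow the opposite sign. The event $R$ has probability $(1+\theta)|u|/2$ and consists of triples with the sign of $-u$. By \eqref{eq:uw}, such triples have probability at least $2|u|$, so $R$ exists.
\end{itemize}

\medskip\noindent\emph{Connectivity.} If $S$ is bad, the chain is $2$-edge connected by itself. Otherwise $C_1$ and $C_k$ are joined by a path outside $S$. Indeed, $H-S$ is connected when $S$ has degree at most $3$, and (I3) applies when it has degree $4$. So taking at least one edge from each bundle keeps $H$ $2$-edge connected.

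It remains to consider a full $S$ with $k=2$. Each of the two components of $H-S$ joins $C_1$ to $C_2$. A cycle that is opened by the expansion lies in one component together with $S$, and it can be closed through the other. So $H$ stays $2$-edge connected here too.

\medskip\noindent\emph{Property (I3).} A new node has four edges only when $S$ is bad. It is then a cut vertex that separates its left pair from its right pair, as required. At an old node, the expansion cannot merge the two components. It cannot divide them either, because each component needs two edges to that node.

\medskip\noindent\emph{Property (I1).} The expected number of edges taken from a bundle is $1+f+s-q$ when $k=2$, and $1+f+s$ when $k\ge3$. Both values equal $\frac65$. The probability of the $+$ edge minus the probability of the $-$ edge is
\[
(1-\theta)u+(\lambda+\rho)+(1+\theta)u=0 .
\]
The three terms come from the parallel patterns, the triples, and the correction in $R$; all other events are balanced. So each edge has probability $\frac35$.

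\medskip\noindent\emph{Property (I2).} An interior member of the chain can be bad only in $M$, which has probability $t\le\frac15$. An end member can be bad only in $R$, or in a crossed pattern outside $M$ in which its bundle has a single edge of the wrong sign. So it is bad with probability at most
\[
\beta=\tfrac12(a-t-s_1)+\tfrac12(1+\theta)|u| .
\]
If $s_1=s$, then $\theta=0$, and $\beta\le\frac15$ by the definition of $t$. Otherwise $a-t=ms_1$. For $k=2$ this gives $\beta\le|u|\le\frac15$. For $k\ge3$ we use $\theta|u|\le\theta b=s-s_1$ to get $\beta\le\frac12(s+|u|)\le\frac15$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:65}]
Start with the two nodes $r$ and $V-r$. Choose uniformly among the ten subsets of $\delta(r)$ of size two or three. The invariant holds. Apply Lemma~\ref{lem:expand} until all nodes are singletons. By (I1), the expected incidence vector of $H$ is $\frac35\cdot2x=\frac65x$.

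For tightness we use half-triangle points, the kind of point behind the lower bound in \cite{ABE}. Arrange vertices $a_1,\dots,a_N$ in a circle. Between consecutive vertices $a$ and $a'$ place a gadget consisting of
\begin{itemize}
\item two triangles $apq$ and $a'p'q'$, whose edges have value $\frac12$ and cost $1$;
\item a two-edge path $P$ from $p$ to $p'$ and a two-edge path $Q$ from $q$ to $q'$, whose edges have value $1$ and cost $\frac12$.
\end{itemize}
This is a subtour point $x$ with $c^Tx=5N$. The subpaths of $P$ and $Q$ are tight, and so is $P\cup Q$. The sets $P\cup Q$ and the vertices $a_i$ alternate around the circle, with value $1$ between neighbours. Hence $x$ is a cycle cut point.

Let $H$ be a $2$-edge connected spanning multisubgraph of the support. Since $H$ is connected, all gadgets but at most one join $a$ to $a'$ internally. We show that each such gadget costs at least $6$.

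Each path costs at least $1$, because of its middle vertex, and each triangle has a chosen edge at its apex. If a triangle has only one chosen edge copy, say $ap$, then both edges of $Q$ must be doubled. So with at least four triangle edges the cost is at least $4+2$, and with three it is at least $3+3$. With two, the edges must meet different paths, since otherwise one path is cut off. Then both paths are doubled, and the cost is at least $2+4$.

Thus $c(H)\ge6(N-1)$, and $6(N-1)/(5N)$ tends to $\frac65$.
\end{proof}

\end{document}
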